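\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Qs}{\widetilde Q}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}[1]{\par\smallskip\noindent\textit{#1.}\ }
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}
\title{Shear Instability and Navier-Stokes Limit in the Two-Dimensional Granular Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation for freely cooling quasi-elastic hard disks in the unstable regime, where simulations have found a resemblance to two-dimensional fluid turbulence.
We prove that the homogeneous cooling state is nonlinearly unstable beyond the hydrodynamic shear threshold.
We also prove that, in the joint large-system and elastic limit at low Mach number, the gas converges strongly and with a rate to a linearly forced Navier-Stokes flow.
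The Reynolds number and the scaled inelasticity, both small in the earlier derivation, are arbitrary.
The limit flow cannot sustain a permanent enstrophy cascade.
Tagged disks converge to a diffusion whose pair separation follows the Richardson law, with an explicit constant, even in a laminar shear.
\end{abstract}
\maketitle

A granular gas loses energy in every collision, and is one of the simplest systems that organize themselves far from equilibrium.
Its standard model is the inelastic hard sphere (IHS) gas with a constant restitution coefficient $r$.
Without driving, a uniform IHS gas cools by Haff's law~\cite{haff}.
Linearized hydrodynamics and molecular dynamics (MD) indicate that this homogeneous cooling state (HCS) gives way to vortices and then to clusters in a large box~\cite{gz}.
The linear modes have also been obtained from kinetic theory~\cite{bd}, and the saturated shear flow from approximate nonlinear hydrodynamics~\cite{soto,wakou}.

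In two-dimensional (2D) fluid turbulence, enstrophy is carried to small scales with an energy spectrum $k^{-3}$~\cite{kb}.
Isobe~\cite{isobe} found a similar spectrum in large MD simulations of inelastic disks, together with merging vortices, final shear or vortex-pair patterns, and Richardson's $t^3$ law~\cite{rich} for the squared separation of two particles.
He conjectured that the granular gas becomes a Navier-Stokes (NS) fluid in the dense, thermodynamic and elastic limit.

Rigorous work has stayed on the stable side.
Mischler and Mouhot~\cite{mm} proved that the quasi-elastic HCS of hard spheres is stable among spatially uniform solutions.
The closest result to ours is by Alonso, Lods and Tristani~\cite{alt}, who derived a linearly forced NS-Fourier system from the inelastic Boltzmann equation, with convergence in a weak sense.
They require both the scaled inelasticity and the scaled initial perturbation to be small, and their solutions relax to the HCS.
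Their integrability condition on the angular kernel also excludes hard disks, whose cross section does not vanish in head-on collisions.
We know of no proof of the nonlinear instability, or of a fluid limit beyond its threshold.

In this letter, we prove both for hard disks (Theorems 1 and 2).
We then follow the stages, the spectrum and the pair separation (Theorem 3) in the limit flow.
The method builds on the Hilbert expansion and on Caflisch's decomposition of the remainder~\cite{caf}, with polynomial weights as in Refs.~\cite{gmm,alt}.
The velocity drift is handled as in Ref.~\cite{dl}.
For elastic gases, the limit with large data is known~\cite{large}.

Consider $N$ disks of diameter $d$ and unit mass in a periodic square of side $L$, with number density $n_0$ and packing fraction $\phi$.
The Knudsen number and the scaled inelasticity are
\begin{equation}
\ep=\frac{2\pi}{n_0dL}=\frac{\pi^{3/2}}{\sqrt{\phi N}},\qquad
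\lambda=\frac{\sqrt\pi\,(1-r^2)}{2\ep^2}=\frac{(1-r^2)\phi N}{2\pi^{5/2}} .
\label{par}
\end{equation}
We measure length in $L/2\pi$, velocity in the initial thermal speed $v_0$, and time $t$ in $L/(2\pi\ep v_0)$.
To compensate the cooling, we multiply all velocities by $1+\lambda t$ and use the scaled time $s=\lambda^{-1}\ln(1+\lambda t)$.
This standard change of variables is exact.
The Boltzmann equation for $F(s,x,v)$, with $x\in(\mathbb R/2\pi\mathbb Z)^2$, becomes
\begin{equation}
\TT F\equiv\ep^2\partial_sF+\ep\,v\cdot\nabla F+\ep^2\lambda\nabla_v\cdot(vF)=Q_r(F,F).
\label{be}
\end{equation}
Regard velocities as complex numbers and put $\xi=v_*-v$.
A collision with impact angle $|\vartheta|<\pi/2$ changes $v$ into $v+z_r\xi$, where $z_r=\frac{1+r}{2}e^{i\vartheta}\cos\vartheta$.
Thus
\begin{equation}
\int Q_r(F,G)\psi\,dv=\int G\,J^r_F\psi\,dv,\qquad
J^r_F\psi(v)=\iint|\xi|\cos\vartheta\,F(v_*)[\psi(v+z_r\xi)-\psi(v)]\,d\vartheta\,dv_* .
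\label{q}
\end{equation}
Collisions conserve mass and momentum, while
\begin{equation}
\int\frac{|v|^2}{2}Q_r(F,F)\,dv=-\frac{\ep^2\lambda}{3\sqrt\pi}\iint|\xi|^3F(v)F(v_*)\,dv\,dv_* .
\label{loss}
\end{equation}
For a Maxwellian of density $n$ and temperature $T$, the double integral is $6\sqrt\pi\,n^2T^{3/2}$.

Let $M=(2\pi)^{-1}e^{-|v|^2/2}$, $\Qs_r(F,G)=Q_r(F,G)+Q_r(G,F)$, $\LL_r=\Qs_r(M,\cdot)$ and $\LL=\LL_1$.
The \emph{moments} of $h$ are its integrals against $1$, $v$ and $|v|^2/2$.
We write $Ph$ for the combination of $M$, $vM$, $|v|^2M$ with the same moments as $h$, and $\Pi=1-P$.
The viscosity and heat conductivity of the elastic gas are the positive numbers
\[
\nu=-\int v_1v_2\,\LL^{-1}(v_1v_2M)\,dv,\qquad
\kappa=-\int v_1\Big(\frac{|v|^2}{2}-2\Big)\LL^{-1}\Big[v_1\Big(\frac{|v|^2}{2}-2\Big)M\Big]dv .
\]
The first Sonine approximation~\cite{gass}, which no proof below uses, gives $\nu\simeq1/(2\sqrt\pi)$ and $\kappa\simeq4\nu$.
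We denote the spatial average by $\langle\cdot\rangle$, put $m=(1+|v|^2)^{1/2}$, and use the norms
\[
\|h\|_q=\int m^q\,\|h(\cdot,v)\|_{H^2}\,dv,\qquad
\|f\|_M^2=\int M^{-1}\|f(\cdot,v)\|_{H^2}^2\,dv .
\]
Here $H^2$ is the Sobolev space on the torus with normalized measure.
It is an algebra and embeds in $L^\infty$.
We fix $q\ge3$.
A solution is understood to be continuous in time for $\|\cdot\|_q$ and locally integrable in time for $\|\cdot\|_{q+1}$.

Our first result concerns the end of the homogeneous stage.
It holds at fixed $r$ and fixed system size.

\st{Theorem 1}
\emph{For every $\lambda_1>\nu$ there is $r_0<1$ such that the following holds for $r_0<r<1$ and all $\lambda\ge\lambda_1$.
Equation~(\ref{be}) has an isotropic steady solution $F_H(v)\ge0$ of unit mass (the HCS), with $\|F_H-M\|_{q+1}\le C(1-r)$.
There is $c_*>0$, depending on $r$ and $\lambda$, such that arbitrarily close to $F_H$ in $\|\cdot\|_q$ there are data $F(0)\ge0$, of unit mass and zero total momentum, whose solutions reach $\|F(s)-\langle F(s)\rangle\|_q\ge c_*$.}
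\medskip

The second result describes the shearing stage.
Take smooth zero-mean fields $u(0)$ and $\rho(0)$ of any size, with $\nabla\cdot u(0)=0$, and solve
\begin{equation}
\partial_su+u\cdot\nabla u+\nabla p=\nu\Delta u+\lambda u,\qquad \nabla\cdot u=0,\qquad
\partial_s\rho+u\cdot\nabla\rho=\tfrac12(\kappa\Delta\rho+\lambda\rho).
\label{ns}
\end{equation}
The solution is smooth for all times by the classical 2D theory~\cite{temam}, in whose estimates the terms with $\lambda$ only add exponential factors.
Put $F_1=[u\cdot v+\rho(2-|v|^2/2)]M$.

\st{Theorem 2}
\emph{For any $\lambda>0$, any such $u(0),\rho(0)$ and any $s_*<\infty$, there are $\ep_0,\delta_0,C>0$ with the following property.
If $\ep\le\ep_0$, $F(0)\ge0$ and $\delta\equiv\|\ep^{-1}(F(0)-M)-F_1(0)\|_q\le\delta_0$, then (\ref{be}) has a unique solution on $[0,s_*]$.
It is nonnegative, and}
\begin{equation}
\sup_{s\le s_*}\big\|\ep^{-1}(F(s)-M)-F_1(s)\big\|_q\le C(\ep+\delta).
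\label{conv}
\end{equation}

For example, the local Maxwellian with density $1+\ep\rho(0)$, velocity $\ep u(0)$ and temperature $1-\ep\rho(0)$ has $\delta=O(\ep)$.
The mean energy of $F$ then stays $1+O(\ep^2)$, so $s$ agrees with the scaled time of Ref.~\cite{isobe} to that accuracy.

Both theorems rest on four lemmas.
From now on $\ep$ is small.
Unless stated otherwise, the constants $C,c>0$ are independent of $\ep$ and uniform for $\lambda$ in compact subsets of $(0,\infty)$.
The collision frequency $\sigma(v)=2\int|\xi|M(v_*)dv_*$ satisfies $cm\le\sigma\le Cm$.

\st{Lemma 1}
\emph{(a) $\|Q_r(F,G)\|_q\le C(\|F\|_{q+1}\|G\|_0+\|F\|_0\|G\|_{q+1})$, for the gain and loss terms separately.}

\emph{(b) $Q_r$ maps pairs of Schwartz functions to Schwartz functions, smoothly in $r$ up to $r=1$.}

\emph{(c) For a Schwartz function $\Psi(v)$, both $(Q_r-Q_1)(\Psi,h)$ and $(Q_r-Q_1)(h,\Psi)$ have $\|\cdot\|_q$ at most $C_\Psi\,\ep^2|\ln\ep|\,\|h\|_{q+2}$.}

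\emph{(d) For $r$ near or equal to $1$, $\LL_r=-\sigma+A+B_r$.
Here $A$ has a continuous, compactly supported kernel independent of $r$, and $\|B_rh\|_q\le\theta\|\sigma h\|_q$ with a fixed $\theta<1$.
The operator $Q_r(M,\cdot)$ has a splitting of the same kind.}

\pf{Proof}
(a) The outgoing speed is at most $|v|+|v_*|$, so $|\xi|\,m(v+z_r\xi)^q\le C[m(v)^{q+1}+m(v_*)^{q+1}]$.
Insert this in (\ref{q}) and use that $H^2$ is an algebra.

(b) Since $Q_r$ commutes with velocity translations, $\partial_v$ acts on it by the Leibniz rule, and (a) applies to all derivatives and weights.
Each derivative in $r$ puts one derivative on $\psi$ in (\ref{q}) and adds a factor linear in $\xi$.
The result is a velocity divergence of a gain term with a polynomial factor in $\xi$, to which the same argument applies.

(c) For $|\psi|\le m^q$ and $|\zeta|,|1-\zeta|\le1$, let
\[
I(\zeta)=\int|\xi|\,\Psi(v+\xi)\,\psi(v+\zeta\xi)\,d\xi,\qquad |I(\zeta)|\le Cm(v)^{q+1}.
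\]
The two gain terms, tested against $\psi$, equal $\int dv\,h(v)\int d\vartheta\cos\vartheta\,I(\zeta)$ with $\zeta=z_r$ and $\zeta=1-z_r$.
The loss terms do not depend on $r$.
A variation of $\zeta$ amounts to a linear change of $\xi$, so integration by parts gives
\[
dI=-\int\nabla_\xi\cdot\Big[|\xi|\Psi(v+\xi)\frac{d\zeta}{\zeta}\xi\Big]\psi(v+\zeta\xi)\,d\xi .
\]
Hence $|I(\zeta)-I(\zeta')|\le Cm(v)^{q+2}\min(1,|\zeta-\zeta'|/|\zeta'|)$ along the segments in question.
Now $|z_r-z_1|\le C\ep^2$, $|z_1|=\cos\vartheta$ and $|1-z_1|=|\sin\vartheta|$.
Integration over $\vartheta$ gives the claim.

(d) Taking $\Psi=M$ above shows that $\LL_r+\sigma$ has the kernel, from $v$ to $v'$,
\[
\int(\Gamma_{z_r}+\Gamma_{1-z_r})\cos\vartheta\,d\vartheta-2|v'-v|M(v'),\qquad
\Gamma_\zeta=\frac{|v'-v|}{|\zeta|^3}M\Big(v+\frac{v'-v}{\zeta}\Big).
\]
Integrate the sum of the absolute values of the three terms against $m(v')^q$, and divide by $\sigma(v)m(v)^q$.
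As $|v|\to\infty$, this ratio tends, uniformly in $r$, to
\begin{equation}
\frac12\int(|1-z_r|^q+|z_r|^q)\cos\vartheta\,d\vartheta .
\label{pov}
\end{equation}
At $r=1$ this is less than $1$, because $|\sin\vartheta|^q+\cos^q\vartheta<1$ almost everywhere.
So the ratio is at most some $\theta'<1$ for $r$ near $1$ and $v$ outside a fixed ball.

Define $A_r$ by inserting continuous cutoffs that remove large $|v|$, large $|v'|$, and $\vartheta$ near $0,\pm\pi/2$.
Inside the ball, the ratio for the removed part tends to zero uniformly as the cutoffs are relaxed.
We fix them so that it is below $\theta'$.
The kernel of $A_r$ has a fixed compact support and is jointly continuous in $(r,v,v')$.
Thus $A=A_1$ and any $\theta\in(\theta',1)$ will do.
For $Q_r(M,\cdot)$, keep only $\Gamma_{z_r}$.\fin

We also need two facts on elastic collisions.
The operator $\LL$ is symmetric for the scalar product $(\cdot,\cdot)_M$, it annihilates $Pf$, and
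\begin{equation}
-(\LL f,f)_M\ge c\|m^{1/2}\Pi f\|_M^2,\qquad
|(Q_1(f_1,f_2),f_3)_M|\le C\prod_{i=1}^3\|m^{1/2}f_i\|_M .
\label{gap}
\end{equation}
The first inequality is Theorem 1.1 of Ref.~\cite{mouhot}, which covers dimension two and the hard-disk kernel, applied to each $x$ derivative.
For the second, put $\psi=f_3/M$ in (\ref{q}) and apply the Cauchy-Schwarz inequality with the collision-invariant measure $|\xi|\cos\vartheta\,M(v)M(v_*)\,d\vartheta\,dv\,dv_*$.

\st{Lemma 2}
\emph{On functions of $v$ with zero moments, $\LL$ is an isomorphism from $L^1(m^{q+1})$ to $L^1(m^q)$.
Its inverse preserves the Schwartz class.}

\pf{Proof}
By Lemma 1(d), $B_1-\sigma$ is invertible and $A$ is compact, so $\LL$ is Fredholm of index zero between the full spaces.
Given $S$ with zero moments, let $h=(B_1-\sigma)^{-1}S$.
Then $Ah=\LL h-S$ is bounded, compactly supported and has zero moments.
By (\ref{gap}) and the Lax-Milgram lemma, $Ah=\LL f$ with $\|f\|_M<\infty$, and so $\LL(h-f)=S$.
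The range thus has codimension four, and the null space is the range of $P$.

If $\tau$ is a small velocity translation, then $\tau\LL^{-1}S=[\Qs_1(\tau M,\cdot)]^{-1}\tau S$.
For Schwartz $S$, Lemma 1(a) shows that the right side depends smoothly on the translation in every $L^1(m^{q+1})$.
Hence $\LL^{-1}S$ is Schwartz.\fin

\st{Lemma 3}
\emph{There is $c_1>0$ such that data with $\|F(0)-M\|_q\le c_1$ have a unique solution, which continues as long as this bound holds.
It is nonnegative if $F(0)$ is.}

\pf{Proof}
If $\TT R=\LL_rR+S$, integration along characteristics and Lemma 1(d) give
\begin{equation}
\ep^2\frac{d}{ds}\|R\|_q+(1-\theta)\|\sigma R\|_q\le C\|R\|_q+\|S\|_q .
\label{crude}
\end{equation}
Since $\theta<1$, the same estimate makes the iteration in $A+B_r$ converge, which solves this linear equation.
For $R=F-M$ we have $S=S_0+Q_r(R,R)$, where $S_0=Q_r(M,M)-\ep^2\lambda\nabla_v\cdot(vM)=O(\ep^2)$.
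By Lemma 1(a), the resulting map is a contraction on a small ball for the norm $\sup\|R\|_q+\ep^{-2}\int\|R\|_{q+1}ds$ on $[0,\ep^2]$.
Applying (\ref{crude}) to a difference gives uniqueness and Lipschitz dependence on the data.

The negative part $F_-$ satisfies $\TT F_-+2F_-\int|\xi|F(v_*)dv_*\le\Qs_r^+(M+|R|,F_-)$, where $+$ denotes the gain terms.
Let $y_q=\int m^q\langle F_-\rangle dv$.
The kernel bounds of Lemma 1 give
$\ep^2y_q'+(c-C\|R\|_q)y_{q+1}\le C(1+\|R\|_{q+1})y_q$.
So $y_q$ remains zero.\fin

Inequality (\ref{crude}) allows growth on the collision time $\ep^2$.
The next lemma removes it, without any smallness of $\lambda$ or of the flow.

\st{Lemma 4}
\emph{Let $C_0$ be arbitrary, and let $\Phi=P\Phi$ with $\|\Phi(s)\|_q\le C_0$.
Suppose that}
\begin{equation}
\TT R=\LL_rR+\ep\Qs_r(\Phi,R)+S,\qquad
\|S\|_q\le C_0(\ep\|\Pi R\|_{q+1}+\ep^2\|R\|_q)+e(s).
\label{lin}
\end{equation}
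\emph{For small $\ep$ there is a function $W(s)$, with $\|R\|_q\le CW$ and $W(0)\le C\|R(0)\|_q$, such that}
\begin{align}
\ep^2W'&\le C\ep^2W+Ce, \label{w1}\\
\ep^2W'&\le-cW+Ce\qquad\text{if }PR\equiv0. \label{w2}
\end{align}

\pf{Proof}
Let $\TT_0=\TT-\ep^2\lambda(1-|v|^2/2)$.
Then
\[
M^{-1/2}\TT_0M^{1/2}=\ep^2\partial_s+\ep v\cdot\nabla+\ep^2\lambda(v\cdot\nabla_v+1),
\]
so $\TT_0-\ep^2\partial_s$ is skew for $(\cdot,\cdot)_M$.
Define $f$ by the linear problem
\[
\TT_0f=\LL f+\ep\Qs_1(\Phi,f)+A(R-f),\qquad f(0)=0 .
\]
The unitary group of the skew part preserves $\|m^{1/2}f\|_M$ up to constants on finite time intervals.
After conjugation by it, (\ref{gap}) leaves a bounded form that is coercive up to a multiple of $\|f\|_M^2$.
Lions' theorem for such forms~\cite{lm} gives a unique solution and its energy identity.

Put $h=R-f$, and
\[
X=\|f\|_M,\qquad X_\perp=\|m^{1/2}\Pi f\|_M,\qquad Y=\|h\|_q,\qquad Y_+=\|h\|_{q+1}.
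\]
For every $j$, the Cauchy-Schwarz inequality gives $\|f\|_j\le C_jX$ and $\|\Pi f\|_j\le C_jX_\perp$.

Since $\Qs_1(\Phi,f)$ has zero moments, it pairs only with $\Pi f$.
Its contribution to the energy identity is therefore at most $C\ep(X+X_\perp)X_\perp$.
Also $\|Ah\|_M\le CY$.
Hence $\frac12\ep^2(X^2)'\le-cX_\perp^2+C\ep^2X^2+CXY$.
For any $\mu>0$ we have $X_\perp^2\ge2\mu XX_\perp-\mu^2X^2$, so that, in the sense of distributions,
\begin{equation}
\ep^2X'\le-2c\mu X_\perp+(c\mu^2+C\ep^2)X+CY .
\label{x}
\end{equation}

The other part satisfies
\[
(\TT+\sigma-B_r)h=(\LL_r-\LL)f+\ep(\Qs_r-\Qs_1)(\Phi,f)+\ep\Qs_r(\Phi,h)-\ep^2\lambda\Big(1-\frac{|v|^2}2\Big)f+S .
\]
In the first term on the right, we apply Lemma 1(b) to $Pf$ and Lemma 1(c) to $\Pi f$.
Its norm is at most $C\ep^2X+C\ep^2|\ln\ep|X_\perp$, so the logarithm falls only on the damped part.
The next three terms are bounded by $C\ep^3|\ln\ep|X$, $C\ep Y_+$ and $C\ep^2X$.
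The last is at most $C(\ep X_\perp+\ep Y_++\ep^2X)+e$.
Absorbing $C\ep Y_+$, we obtain
\begin{equation}
\ep^2Y'\le-cY_++C(\ep^2X+\ep X_\perp)+e .
\label{y}
\end{equation}

Take $W=X+C_1Y$, with $C_1$ so large that the damping in (\ref{y}) dominates all terms in $Y$.
Choosing $\mu$ as a large multiple of $\ep$ cancels the term in $X_\perp$ and gives (\ref{w1}).
If $PR=0$, then $Pf=-Ph$ and $X\le X_\perp+CY$.
With $\mu=1$, the right side of (\ref{x}) is then at most $-\frac c2X_\perp-\frac c4X+CY$, which gives (\ref{w2}).\fin

We can now treat the homogeneous stage.

\pf{Proof of Theorem 1}
A solution of period $2\pi/j$ is a rescaled solution with parameters $(j\ep,\lambda/j^2)$ and the same $r$.
Choosing the integer $j=\lfloor\sqrt{\lambda/\lambda_1}\rfloor$, we may assume $\lambda_1\le\lambda\le4\lambda_1$.
Then $\ep$ is small when $r$ is near $1$.

We shall use the following consequence of (\ref{w2}) twice.
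Let $\TT R_\perp=\LL_rR_\perp+S$ and $PR_\perp=0$.
Suppose that a scalar $\alpha(s)$ and a fixed number $\gamma$ satisfy
\begin{equation}
|\alpha'-\gamma\alpha|\le C(\ep^{-1}\|R_\perp\|_q+\ep|\alpha|),\qquad
\|S\|_q\le C(\ep^2|\alpha|+\ep\|R_\perp\|_{q+1}).
\label{slave}
\end{equation}
Then $W'\le-c\ep^{-2}W+C|\alpha|$.
For a large constant $C_2$, the functions $V_\pm=|\alpha|\pm C_2\ep W$ therefore obey
\begin{equation}
V_+'\le(\gamma+C\ep)V_+,\qquad V_-'\ge(\gamma-C\ep)V_- .
\label{cone}
\end{equation}

First we construct the HCS, separating the energy from the fast variables as in Ref.~\cite{mm}.
Let $\bar F(s,v)\ge0$ be the uniform isotropic solution that starts from $M$.
Write $R=\bar F-M=\alpha\Theta+R_\perp$, with $\Theta=(|v|^2/2-1)M$ and $PR_\perp=0$.
By (\ref{loss}),
\[
\alpha'=-\lambda\alpha+O(\|R_\perp\|_3+\|R\|_3^2).
\]
The source in the equation for $R_\perp$ is
\[
S=S_0+Q_r(R,R)+\alpha[\LL_r\Theta-\ep^2\lambda\nabla_v\cdot(v\Theta)]-\ep^2\alpha'\Theta .
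\]
While $\|R\|_{q+1}\le\ep$, we have $\|S\|_{q+1}\le C\ep^2+C\ep\|R_\perp\|_{q+2}$.
Then (\ref{w2}), with index $q+1$, gives $\|R_\perp\|_{q+1}\le C\ep^2$, and the equation for $\alpha$ gives $|\alpha|\le C\ep^2$.
By continuity, $\|\bar F-M\|_{q+1}\le C\ep^2$ for all $s$.

Next let $R$ be uniform, with zero mass and momentum, and solve $\TT R=\Qs_r(G,R)$ for a uniform $G$ with $\|G-M\|_{q+1}\le C\ep^2$.
The same decomposition gives
\[
\alpha'=-\lambda\alpha+O(\|R_\perp\|_q+\ep^2|\alpha|),\qquad
\|S\|_q\le C\ep^2(|\alpha|+\|R_\perp\|_{q+1}).
\]
By (\ref{cone}) with $\gamma=-\lambda$,
\begin{equation}
\|R(s)\|_q\le C\ep^{-1}e^{-\lambda s/2}\|R(0)\|_q .
\label{hom}
\end{equation}
This applies to the difference of $\bar F(s+s')$ and $\bar F(s)$, with $G$ their mean, uniformly in $s'\ge0$.
Hence $\bar F(s)$ converges to a steady solution $F_H\ge0$.
Fatou's lemma gives its bound.

Second, we find a growing solution of the linearized equation $\TT R=\Qs_r(F_H,R)$.
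Start from
\[
\Psi=v_1M\sin x_2+\ep\,\LL^{-1}(v_1v_2M)\cos x_2 .
\]
The solution contains only the modes $e^{\pm ix_2}$.
It stays odd in $v_1$, and odd under $(x_2,v_2)\to(-x_2,-v_2)$.
Hence $R=\alpha\Psi+R_\perp$ with $PR_\perp=0$, $\alpha(0)=1$ and $R_\perp(0)=0$.
The momentum balance reads
\[
\alpha'\sin x_2=(\lambda-\nu)\alpha\sin x_2-\ep^{-1}\partial_{x_2}\int v_1v_2R_\perp\,dv .
\]
The source for $R_\perp$ is $S=\Qs_r(F_H-M,R)+(\LL_r-\TT)(\alpha\Psi)$.
The terms of order $\ep$ in $(\LL-\ep v\cdot\nabla)\Psi$ cancel, so
$\|S\|_q\le C\ep^2(|\alpha|+|\alpha'|+\|R_\perp\|_{q+1})$.
Thus (\ref{slave}) holds with $\gamma=\lambda-\nu$, and (\ref{cone}) gives
\begin{equation}
|\alpha(s)|\ge e^{(\lambda-\nu-C\ep)s}\qquad\text{for all }s\ge0 .
\label{grow}
\end{equation}

Third, we pass to the nonlinear equation.
We use a spectral-radius argument of Henry's type~\cite{henry}, modified to keep the data nonnegative.
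Constants may now depend on $\ep$.
Work with perturbations of zero total mass and momentum, a property that the flow preserves.
Let $\Lambda$ be the linearized evolution over unit time.
By (\ref{crude}) and Lemma 1(a), the full evolution of a small perturbation over unit time is $R\mapsto\Lambda R+O(\|R\|_q^2)$.

By (\ref{grow}), $\Lambda$ has spectral radius $\beta>1$.
Choose $1<\beta_1<\beta<\beta_2<\beta_1^2$.
Then $\|\Lambda^j\|\le C\beta_2^j$, while $\|\Lambda^j\|\beta_1^{-j}$ is unbounded.
So there are arbitrarily large $n$ with
\[
\|\Lambda^j\|\le\beta_1^{j-n}\|\Lambda^n\|\qquad(0\le j\le n).
\]
For such an $n$, take $g$ with $\|g\|_q=1$ and $\|\Lambda^ng\|_q\ge\frac12\|\Lambda^n\|$.
Let $b(v)=C(\|g(\cdot,v)\|_{H^2}+\|g(\cdot,-v)\|_{H^2})$, with $C$ such that $b\ge|g|$, and put
\[
g_*=g+b-F_H\int b\,dv .
\]
Then $g_*$ has zero total mass and momentum, and $\|g_*\|_q\le C$.
Moreover $F_H+ag_*\ge0$ for all small $a>0$, uniformly in $n$.
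The map $\Lambda$ commutes with $\langle\cdot\rangle$, and its powers are bounded on uniform functions by (\ref{hom}).
Hence $\|\Lambda^ng_*-\langle\Lambda^ng_*\rangle\|_q\ge\frac13\|\Lambda^n\|$ for large $n$.

Let $a=\eta/\|\Lambda^n\|$, and let $F_H+R_j$ be the solution at time $j$ that starts from $F_H+ag_*$.
The linear term obeys $\|a\Lambda^jg_*\|_q\le C_3\eta\beta_1^{j-n}$.
If $\|R_i\|_q\le2C_3\eta\beta_1^{i-n}$ for all $i<j\le n$, then
\[
\|R_j-a\Lambda^jg_*\|_q\le C\eta^2\sum_{i<j}\beta_2^{j-1-i}\beta_1^{2(i-n)}\le C\eta^2\beta_1^{2(j-n)} .
\]
For a small $\eta$ independent of $n$, this closes the induction and gives $\|R_n-\langle R_n\rangle\|_q\ge\eta/4$.
Since $a\to0$ as $n\to\infty$, the theorem follows.\fin

We turn to the shearing stage.

\pf{Proof of Theorem 2}
Since $\langle\rho\rangle=0$, there is a smooth gradient field $w$ with $\nabla\cdot w=-\frac12(\kappa\Delta\rho+\lambda\rho)$.
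Let $\mathcal M$ be the local Maxwellian with density $n=1+\ep\rho$, velocity $\ep u+\ep^2w$ and pressure $nT=1+\ep^2p$.
Then $\mathcal M=M+\ep F_1+O(\ep^2)$.
Put
\[
F_a=\mathcal M+\ep^2G_2+\ep^3G_3,\qquad S_a=\TT F_a-Q_r(F_a,F_a),
\]
where $G_2$ and $G_3$ have zero moments and are Schwartz in $v$ and smooth in $(s,x)$.

By Lemma 1(b), $S_a$ has a Taylor expansion in $\ep$.
It starts at order $\ep^2$, because $Q_1(\mathcal M,\mathcal M)=0$.
For $j=2,3$, the coefficient of $\ep^j$ is $-\LL G_j$ plus terms already known.
Lemma 2 lets us choose $G_j$ so that $\Pi S_a=O(\ep^4)$.
In particular, $G_2$ is $\LL^{-1}(v\cdot\nabla F_1)$ plus an isotropic function of $v$ with zero moments.
Rotational symmetry then gives
\[
\int v\otimes v\,G_2\,dv=-\nu(\nabla u+\nabla u^{\mathsf T}),\qquad
\int v\frac{|v|^2}{2}G_2\,dv=\kappa\nabla\rho .
\]
Using (\ref{loss}), $\nabla\cdot u=0$ and $n^2T^{3/2}=1+\ep\rho/2+O(\ep^2)$, we find that the mass, momentum and energy moments of $S_a$ are, up to $O(\ep^4)$,
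\begin{gather*}
\ep^3(\partial_s\rho+u\cdot\nabla\rho+\nabla\cdot w),\\
\ep^3(\partial_su+u\cdot\nabla u+\nabla p-\nu\Delta u-\lambda u),\\
\ep^3(2\nabla\cdot w+\kappa\Delta\rho)-2\ep^2\lambda+2\ep^2\lambda(1+\ep\rho/2).
\end{gather*}
All three vanish by (\ref{ns}) and the choice of $w$.
Hence $\|S_a\|_q\le C\ep^4$ on $[0,s_*]$.

The remainder $R=F-F_a$ solves the equation in (\ref{lin}) with
\[
\Phi=F_1+\frac{PR}{2\ep},\qquad
S=\Qs_r(F_a-M-\ep F_1,R)+\tfrac12\Qs_r(\Pi R,R)-S_a .
\]
Note that $\|R\|_{q+1}\le C\|R\|_q+\|\Pi R\|_{q+1}$.
By Lemma 1(a), the first term of $S$ is at most $C\ep^2\|R\|_{q+1}$, and the second is at most $C\|R\|_q\|\Pi R\|_{q+1}$.
As long as $\|R\|_q\le\ep$, Lemma 4 therefore applies with $e=C\ep^4$ and with $C_0$ fixed by $(u,\rho)$.
From (\ref{w1}),
\[
\|R(s)\|_q\le Ce^{Cs}(\|R(0)\|_q+\ep^2)\le C\ep(\delta+\ep).
\]
For small $\delta_0$ and $\ep_0$ this is below $\ep/2$.
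By continuity and Lemma 3, the solution and the bound persist up to $s_*$, which proves (\ref{conv}).\fin

The sequence of patterns can now be read from (\ref{ns}).
For $u\ne0$, let $E=\frac12\langle|u|^2\rangle=\sum_kE_k$ be the energy, $Z=\sum_k|k|^2E_k$ the enstrophy, and $K^2=Z/E\ge1$.
Advection conserves both $E$ and $Z$.
The selective-decay computation for the unforced equation~\cite{fs} therefore carries over:
\begin{equation}
\frac{d\ln E}{ds}=2(\lambda-\nu K^2),\qquad
\frac{d\ln K^2}{ds}=-\frac{2\nu}{Z}\sum_k(|k|^2-K^2)^2E_k\le0 .
\label{dq}
\end{equation}
So the vortex size $1/K$ never decreases.
All flows decay if $\lambda<\nu$.
If $\lambda>\nu K(0)^2$, the energy grows at least exponentially.
By Theorem 2, the gas then amplifies an arbitrarily weak flow to any prescribed Reynolds number, provided $\ep$ is small enough.
For the density, the Poincar\'e inequality gives $\langle\rho^2\rangle\le e^{(\lambda-\kappa)s}\langle\rho(0)^2\rangle$, so growth at this order requires $\lambda>\kappa$.

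No lattice vector has $1<|k|^2<2$, so $\sum_k(|k|^2-1)(|k|^2-2)E_k\ge0$.
With (\ref{dq}), this gives $(K^2)'\le-2\nu(K^2-1)(2-K^2)$.
Once $K^2<2$, the energy thus condenses exponentially into the shell $|k|=1$.
For any stream function $\varphi$ with $\Delta\varphi=-\varphi$, the fields
\[
u=e^{(\lambda-\nu)s}\nabla^\perp\varphi,\qquad \rho=\mathrm{const}\times e^{(\lambda-\kappa)s/2}\varphi
\]
solve (\ref{ns}) exactly.
They include the laminar shear $\varphi=\cos x_2$ and the vortex pair $\varphi=\cos x_1+\cos x_2$, two of the patterns seen in Ref.~\cite{isobe}.
The vortex pair is absent from Ref.~\cite{wakou}, where the pressure gradient was dropped.

Equation (\ref{dq}) also restricts the energy spectrum.
Let $Z_>$ be the enstrophy in $|k|\ge k_c$, where $k_c^2\ge2K(0)^2$.
For these modes, $(|k|^2-K^2)^2\ge k_c^2|k|^2/4$.
Integrating (\ref{dq}) and using $K\ge1$, we obtain
\begin{equation}
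\int_0^\infty\frac{Z_>}{Z}\,ds\le\frac{4\ln K(0)}{\nu k_c^2},
\label{casc}
\end{equation}
for every $\lambda$ and every amplitude.
A $k^{-3}$ range holds the same enstrophy in each octave, so one that extends an octave past $k_c$ keeps $Z_>/Z$ away from zero.
It can therefore exist only for a finite total time, although the velocity scaling injects enstrophy at the rate $2\lambda Z$.
This gives a precise sense to the view in Ref.~\cite{isobe} that granular turbulence is of the decaying type.

We finally consider the Richardson law.
In the Boltzmann description, a tagged disk is the Markov process $(x_s,v_s)$ with generator
\[
\mathcal G=\ep^{-1}v\cdot\nabla+\lambda v\cdot\nabla_v+\ep^{-2}J^r_F ,
\]
and different tagged disks are independent.
We unwrap $x_s$ to the plane and give the disk a Maxwellian initial velocity.
Let $\chi$ solve $J_M^1\chi=-v$.
Then $D=\int Mv_1\chi_1\,dv$ is the elastic self-diffusion coefficient.

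\st{Theorem 3}
\emph{In Theorem 2, let $q\ge6$ and $\ep,\delta\to0$.
For every starting point and every $s\le s_*$, the law of $x_s$ converges to that of the diffusion $dx=u(s,x)\,ds+\sqrt{2D}\,d\mathcal B_s$, where $\mathcal B$ is a planar Brownian motion.}

\pf{Proof}
We use perturbed test functions~\cite{pap}.
By Lemma 1(d), $Q_1(M,\cdot)$ is Fredholm of index zero from $L^1(m^4)$ to $L^1(m^3)$.
If $Q_1(M,h)=0$, then $\sigma|h|\le Q_1^+(M,|h|)$.
Both sides have the same integral, so they are equal.
The gain kernel is positive almost everywhere, so $h$ has one sign.
The null space is therefore spanned by $M$.

By duality, $J_M^1\psi=g$ has a solution $\psi=O(m^3)$ whenever $g=O(m^4)$ and $\int Mg\,dv=0$.
The translation argument of Lemma 2 extends this statement to all derivatives.
In particular, $\chi$ exists and is smooth.
Also $D=-\int M\chi_1J_M^1\chi_1\,dv$ is a Dirichlet form, and is positive.

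Let $\psi_0$ solve $\partial_s\psi_0+u\cdot\nabla\psi_0+D\Delta\psi_0=0$ backward from smooth, compactly supported final data.
Put $\psi_1=\chi\cdot\nabla\psi_0$, and choose $\psi_2$ with
\[
J_M^1\psi_2=-(\partial_s\psi_0+v\cdot\nabla\psi_1+J^1_{F_1}\psi_1).
\]
The solvability condition is the equation for $\psi_0$.
Indeed, $\int Mv\otimes\chi\,dv$ is $D$ times the identity, and $\LL F_1=0$ gives
\[
\int MJ^1_{F_1}\chi\,dv=\int\chi\,Q_1(F_1,M)\,dv=-\int F_1J_M^1\chi\,dv=u .
\]
For $\psi=\psi_0+\ep\psi_1+\ep^2\psi_2$ we then have
\[
(\partial_s+\mathcal G)\psi=\ep^{-1}(J_F^r-J_M^1-\ep J_{F_1}^1)\psi_1+(J_F^r-J_M^1)\psi_2+O(\ep m^4).
\]
By (\ref{conv}) and the pointwise bounds in the proof of Lemma 1(a,c), this is at most $C(\delta+\ep|\ln\ep|)m^5$ in absolute value.

The computation leading to (\ref{pov}) gives $J_M^rm^5\le-cm^6+C$.
Since $\|F-M\|_6\le C\ep$, it follows that $\mathcal Gm^5\le\ep^{-2}(-cm^6+C)$.
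So the process does not explode, and $\mathbb E\,m(v_s)^5\le C$.
Dynkin's formula now yields $|\mathbb E\psi_0(s,x_s)-\psi_0(0,x_0)|\le C(\delta+\ep|\ln\ep|)$, which is the claim.\fin

Apply this to the laminar shear $u=Ue^{\gamma s}(\sin x_2,0)$, with $\gamma=\lambda-\nu$.
Release two copies of the limit diffusion from the same uniformly distributed point.
Their coordinates $x_2$ are Brownian.
The correlation of $\sin x_2$ at times $s'$ and $s''$ is $\frac12e^{-D|s'-s''|}$ along one path, and $\frac12e^{-D(s'+s'')}$ between the two.
Their separation $\ell$ therefore obeys
\begin{align}
\mathbb E\,\ell^2&=8Ds+U^2\int_0^s\!\!\int_0^se^{\gamma(s'+s'')}\big[e^{-D|s'-s''|}-e^{-D(s'+s'')}\big]ds'ds''\nonumber\\
&=8Ds+\frac{4D}{3\nu}\,\mathcal E\,s^3\,\big[1+O\big((D+|\gamma|)s\big)\big].
\label{rl}
\end{align}
Here $\mathcal E=\nu U^2/2$ is the initial viscous dissipation rate, and the second line holds for $(D+|\gamma|)s\le1$.
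For $U^{-1}\ll s\ll(D+|\gamma|)^{-1}$ this is the Richardson law, including its proportionality to the dissipation rate, with constant $4D/3\nu$.
The window widens with the Reynolds number.
The mechanism is the classical combination of shear and diffusion~\cite{nov}; what we add is its derivation from the inelastic collisions.
A $t^3$ law for grains is thus not by itself evidence of a cascade.

How much of the conjecture in Ref.~\cite{isobe} is now settled?
At the Boltzmann level, the gas does become an NS fluid when $\ep\to0$ and $r\to1$ at fixed $(1-r^2)\phi N$, for the data of Theorem 2.
The dense limit is not needed, because incompressibility follows from the small Mach number.
Large $\lambda$ is the relevant case: without density corrections, Eq.~(\ref{par}) gives $\lambda\approx80$ for the run $(r,N,\phi)=(0.99109,512^2,0.60)$ of Ref.~\cite{isobe}, against $\nu\approx0.3$.

Three questions remain open.
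We have assumed the Boltzmann equation, and have not derived it from the motion of dense disks.
Theorem 2 covers finite scaled times at Mach number $O(\ep)$, so it reaches neither clusters of finite contrast nor the saturation of the final state.
We have bounded the lifetime of a $k^{-3}$ range, but have not proved that one forms.

In summary, we have shown that the HCS of quasi-elastic disks is nonlinearly unstable beyond the shear threshold.
We have also shown that their low-Mach-number flows obey the linearly forced 2D NS equation at any Reynolds number and any scaled inelasticity.
In that limit the vortices coarsen, any enstrophy cascade is transient, and tagged disks can follow the Richardson law without turbulence.

\end{document}
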